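# Non-equilibrium dynamics of free particles in continuum: A construction through mean measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kondratiev, Lytvynov and Röckner that independent Markovian particles on a Riemannian manifold, possibly with birth and death, form a Markov process on the set $\Theta_\alpha$ of configurations growing at most like the $\alpha$-th power of the volume. We impose the growth bound on mean measures, which evolve linearly, and transfer it to the random configuration by one exponential estimate. The initial particles, the newborn particles and the Poisson measure are thereby treated together. We also give a short proof that the free Kawasaki dynamics scales to the free Glauber dynamics.

## 1. Introduction

In this paper, we consider infinitely many particles which move independently on a manifold $X$, and which may die and be born. Such a system can lose local finiteness, so one looks for an explicit set of configurations which it never leaves.

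The invariance of the Poisson measure under independent motions goes back to Doob [2] and Dobrushin [1]. Surgailis [11, 12] related the equilibrium process to second quantization. Kondratiev, Lytvynov and Röckner constructed the process from individual configurations, for Brownian particles in [6], for pure birth and death in [7], and in general in [8]. The main result of [8] consists of its Theorems 2.2 and 3.1 and their sub-Markov extensions. It says that $\Theta_\alpha$ is a state space for the dynamics.

The proof in [8] orders the particles by their distance from a base point and bounds the distance of the $n$-th one from below. It then shows that, in a short time, only finitely many particles travel half their distance from the base point. This almost sure statement is iterated along nested sets of sequences of paths. The Poisson measure requires a separately quoted law of large numbers. Births require a second construction, followed by two computations of all finite-dimensional distributions. The later treatments known to us either quote this construction [5] or reuse its ordering argument [3].

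We iterate the *mean* of the configuration instead. Call a measure tempered if it satisfies the growth bound defining $\Theta_\alpha$. We need two facts, each proved in a few lines:

- the one-particle semigroup maps tempered measures to tempered measures;
- independent particles whose mean measure is tempered form an almost surely tempered configuration.

The first fact is deterministic, and it passes from short times to all times by the semigroup property. The second applies equally to Bernoulli and Poisson counts. Hence no ordering, nested path sets or quoted law of large numbers are needed, and one construction covers the Markov and sub-Markov cases. The Markov property is read off from this construction.

The tools are classical. The second fact is Chernoff's bound with the Borel–Cantelli lemma, and exponential moments are mentioned as a support criterion in [5]. First moments of weighted sums are used in [6] for a different state space. The use of exponential functionals and of a Poisson process of births is taken from [7, 8, 11, 12].

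Two points in the statement of [8, Theorem 3.1] need correction. Its exit time condition is printed with "$>\epsilon$" in place of the "$\le\epsilon$" used in its proof. Also, its hypotheses allow a *left limit* of the process to have a double point (Subsection 4.1). We prove the theorem under those hypotheses with left limits allowed to have multiple points, and give the exact condition which excludes such points. This condition is automatic for continuous, piecewise constant and Feller motions.

Section 2 deals with the transition kernels and Section 3 with the process. These two sections contain the whole proof of the main result. Section 4 gives examples, and Section 5 reproves the scaling limit of [8].

## 2. The semigroup of kernels on $\Theta_\alpha$

Let $X$ be a complete connected Riemannian manifold whose volume measure $dx$ is infinite. Write $\langle f\rangle:=\int_X f\,dx$, and let $B(x,r)$ denote closed balls. Fix $x_0\in X$ and put $|x|:=\operatorname{dist}(x_0,x)$ and $B(r):=B(x_0,r)$. As in [8], we assume that for some $C>0$ and $m\in\mathbb N$,
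$$\operatorname{vol}B(\beta r)\le C\beta^m\operatorname{vol}B(r),\qquad r>0,\ \beta\ge1.\tag{2.1}$$
Fix $\alpha\ge1$, and set $w(r):=(\operatorname{vol}B(r))^\alpha$ and $\rho_n:=n^{1/(\alpha m)}$. Since $r+\rho_n\le2\rho_nr$ for $r\ge1$, we have, with $c:=(2^mC)^\alpha$,
$$w(r+\rho_n)\le c\,n\,w(r),\qquad r\ge1,\ n\in\mathbb N.\tag{2.2}$$

A measure $\nu$ on $X$ is *tempered* if
$$\|\nu\|:=\sup_{r\ge1}\nu(B(r))/w(r)<\infty .$$
By (2.2) with $n=1$, it suffices to test integer $r$. The measure $dx$ is tempered because $\alpha\ge1$.

Let $\Gamma$ be the space of infinite, locally finite subsets $\gamma\subset X$. We identify $\gamma$ with $\sum_{x\in\gamma}\delta_x$ and use the vague topology and its Borel $\sigma$-algebra. Then $\Theta_\alpha$ is the set of tempered $\gamma\in\Gamma$, and $\Theta:=\bigcup_{\alpha\ge1}\Theta_\alpha$.

We use the following standard properties of a Poisson process $\eta$ with intensity $\sigma$, see [9, Chapters 3–5].

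- **(P1)** $\mathbb E\prod_{x\in\eta}(1+\varphi(x))=\exp\int\varphi\,d\sigma$ for measurable $\varphi$ with values in $[-1,0]$.
- **(P2)** Independent markings and measurable images of $\eta$ are Poisson. Its restrictions to disjoint sets are independent.
- **(P3)** The mean measure of ordered pairs of different particles of $\eta$ is $\sigma\otimes\sigma$. In particular, $\eta$ has no multiple points if $\sigma$ has no atoms.

Fix $z>0$, and let $\pi_z$ be the Poisson measure with intensity $z\,dx$. Let $\mathcal D$ be the set of integrable Borel functions $\varphi:X\to[-1,0]$, and put
$$e_\varphi(\gamma):=e^{-z\langle\varphi\rangle}\prod_{x\in\gamma}(1+\varphi(x)),\qquad\varphi\in\mathcal D .$$
The Wiener–Itô chaos expansion of $e_\varphi$ in $L^2(\pi_z)$ has kernels $\varphi^{\otimes n}/n!$, see [11] or [9, Chapter 18]. The second quantization $\operatorname{Exp}(T)$ of a contraction $T$ in $L^2(X,z\,dx)$ is the contraction in $L^2(\pi_z)$ which acts as $T^{\otimes n}$ on the $n$-th kernel. Thus $\operatorname{Exp}(T)e_\varphi=e_{T\varphi}$ whenever $\varphi,T\varphi\in\mathcal D$.

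Let $(p_t)_{t\ge0}$ be a sub-Markov semigroup of kernels on $X$, symmetric with respect to $dx$, and let $T_t$ be the corresponding operators in $L^2$. Put $b_t(x):=1-p_t(x,X)$ and $\nu p_t:=\int\nu(dx)\,p_t(x,\cdot)$. The missing mass is sent to a cemetery $\Delta$. We set $\delta_\Delta:=0$ and $|\Delta|:=\infty$, and test functions vanish at $\Delta$. Complements are taken in $X$. Consider the conditions
$$\inf_{x}p_t(x,X)>0,\qquad t>0,\tag{2.3}$$
$$p_t(x,\cdot)\otimes p_t(y,\cdot)\,\{(v,v):v\in X\}=0,\qquad x\ne y,\ t>0,\tag{2.4}$$
$$\exists\theta>0\ \ \forall t\in(0,\theta):\quad\sum_{n=1}^\infty\sup_xp_t(x,B(x,\rho_n)^c)<\infty.\tag{2.5}$$
These are the conditions of [8], except that (2.5) is required there for every positive multiple of $(\rho_n)$.

For $\gamma\in\Theta_\alpha$, let $\mathbf P_t(\gamma,\cdot)$ be the law of
$$Z:=\sum_{x\in\gamma}\delta_{Y_x}+\eta .$$
Here $Y_x$ has law $p_t(x,\cdot)$, completed at $\Delta$, the process $\eta$ is Poisson with intensity $zb_t\,dx$, and all of these are independent. In the Markov case $\eta=0$, condition (2.3) is void, and $\mathbf P_t$ does not depend on $z$.

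**Theorem 2.1.** *Assume (2.3)–(2.5). Then $\sum_{x\in\gamma}p_t(x,B(r))<\infty$ for all $\gamma\in\Theta_\alpha$ and $t,r>0$, and $(\mathbf P_t)_{t\ge0}$ is a Markov semigroup of kernels on $\Theta_\alpha$. Moreover, $\pi_z(\Theta_\alpha)=1$, and $\mathbf P_tF$ is a $\pi_z$-version of $\operatorname{Exp}(T_t)F$ for each $F\in L^2(\pi_z)$.*

The proof rests on two lemmas.

**Lemma 2.1.** *Let $1=a_0\ge a_1\ge\dots\ge0$ be summable and let $r\ge1$. Let $u:X\to[0,1]$ be measurable, with $u\le a_n$ outside $B(r+\rho_n)$ for each $n\in\mathbb N$. Then, for each tempered $\nu$,*
$$\int u\,d\nu\le c\,\|\nu\|\,w(r)\sum_{n\ge0}a_n .$$

*Proof.* If $k\ge1$ is the least index with $x\in B(r+\rho_k)$, then $u(x)\le a_{k-1}=\sum_{n\ge k}(a_{n-1}-a_n)$. Hence
$$u\le\sum_{n\ge1}(a_{n-1}-a_n)\mathbf 1_{B(r+\rho_n)} .$$
Integrate, and use (2.2) and $\sum_{n\ge1}n(a_{n-1}-a_n)=\sum_{n\ge0}a_n$. $\square$

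By a *count* we mean a sum of countably many independent random variables, each of which is Bernoulli or Poisson.

**Lemma 2.2.** *Let $N(1)\le N(2)\le\cdots$ be counts with $\mathbb EN(r)\le Kw(r)$ for all $r\in\mathbb N$. Then $\sup_rN(r)/w(r)<\infty$ a.s.*

*Proof.* The bound $\mathbb Ee^N\le e^{(e-1)\mathbb EN}\le e^{2\mathbb EN}$ holds for Bernoulli and Poisson variables, hence for counts. For an integer $k\ge w(1)$, let $r_k$ be the largest integer with $w(r_k)\le k$. It exists because the volume is infinite. Markov's inequality gives
$$\mathbb P\big(N(r_k)\ge(2K+1)k\big)\le e^{-k}.$$
By the Borel–Cantelli lemma, $L:=\sup_kN(r_k)/k$ is a.s. finite. Taking $k=\lceil w(r)\rceil$, we get $N(r)\le N(r_k)\le L(w(r)+1)$. $\square$

*Proof of Theorem 2.1.* For $t<\theta$, apply Lemma 2.1 to $u=p_t(\cdot,B(r))$, with $a_n$ the terms of (2.5). It shows that $\nu p_t$ is tempered whenever $\nu$ is. Since $p_t=(p_{t/k})^k$,
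$$\nu\text{ tempered}\ \Longrightarrow\ \nu p_t\text{ tempered for all }t\ge0.\tag{2.6}$$
Taking $\nu=\gamma$ gives the first assertion.

The variables $Z(B(r))$ are counts, and the mean measure $\gamma p_t+zb_t\,dx$ of $Z$ is tempered. By Lemma 2.2, $Z$ is a.s. tempered. It is infinite by (2.3) and the second Borel–Cantelli lemma. It has no multiple points, by (2.4) and because $\eta$ is independent of the $Y_x$ and has non-atomic intensity. Thus $\mathbf P_t(\gamma,\Theta_\alpha)=1$. Lemma 2.2 likewise gives $\pi_z(\Theta_\alpha)=1$.

By symmetry, $\langle p_t\varphi\rangle=\langle\varphi\rangle-\langle\varphi b_t\rangle$, and so $p_t\mathcal D\subset\mathcal D$. Independence and (P1) now yield
$$\mathbf P_te_\varphi(\gamma)=e^{-z\langle\varphi\rangle+z\langle\varphi b_t\rangle}\prod_{x\in\gamma}(1+p_t\varphi(x))=e_{p_t\varphi}(\gamma).\tag{2.7}$$
The $e_\varphi$ span an algebra of bounded functions which contains $1$ and generates the Borel $\sigma$-algebra. By the monotone class theorem, (2.7) therefore shows that $\mathbf P_t$ is a measurable kernel and that $\mathbf P_s\mathbf P_t=\mathbf P_{s+t}$. Since $\int e_\varphi\,d\pi_z=1$, it also shows that $\pi_z\mathbf P_t=\pi_z$. By Jensen's inequality, $\mathbf P_t$ is then a contraction in $L^2(\pi_z)$. It agrees with $\operatorname{Exp}(T_t)$ on the above algebra, which is dense. $\square$

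**Remark 2.1.** In the Markov case, symmetry is needed only for the statement about $\operatorname{Exp}(T_t)$. For the semigroup statement, use (2.7) without the normalizing factors and without requiring $\varphi$ to be integrable.

## 3. The infinite particle process

Suppose now that $(p_t)$ is the transition function of a Markov process with laws $P^x$ on cadlag paths $\omega$ in $X\cup\{\Delta\}$, where $\Delta$ is isolated and absorbing. Put $\tau_A:=\inf\{t>0:\omega(t)\in A\}$. Following [8], we assume
$$P^x\otimes P^y\big(\exists t>0:\ \omega(t)=\omega'(t)\in X\big)=0,\qquad x\ne y,\tag{3.1}$$
$$\exists\theta>0:\quad\sum_{n=1}^\infty\sup_xP^x\big(\tau_{B(x,\rho_n)^c}\le\theta\big)<\infty,\tag{3.2}$$
$$b_\cdot(x)\in C^1[0,\infty)\ \text{ for all }x,\qquad\sup_{x\in X,\ t\le t_*}|\partial_tb_t(x)|<\infty\ \text{ for some }t_*>0.\tag{3.3}$$
The last condition is void in the Markov case.

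Conditions (3.1) and (3.2) imply (2.4) and (2.5). Condition (3.3) implies (2.3) for small $t$, hence for all $t$. The function $g:=\partial_tb_t|_{t=0}$ is bounded and non-negative. Dividing $b_{t+h}-b_t=p_tb_h$ by $h$ and using bounded convergence, we get $\partial_tb_t=p_tg$, that is,
$$b_t=\int_0^tp_sg\,ds.\tag{3.4}$$
We shall also refer to the analogue of (3.1) for left limits:
$$P^x\otimes P^y\big(\exists t>0:\ \omega(t-)=\omega'(t-)\in X\big)=0,\qquad x\ne y.\tag{3.5}$$

**Theorem 3.1.** *Assume (3.1)–(3.3). Then there is a time homogeneous Markov process on $\Theta_\alpha$, starting from any $\gamma\in\Theta_\alpha$, with transition function $(\mathbf P_t)_{t\ge0}$. Its paths are vaguely right continuous and have left limits, which are infinite tempered point measures. Under (3.5), these limits belong to $\Theta_\alpha$. If $(p_t)$ is Markov and the one-particle paths are continuous, then the process has continuous paths.*

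*Proof.* Let $\Pi$ be a Poisson process on $(0,\infty)\times X$ with intensity $zg(x)\,ds\,dx$. Each point $(s,x)$ of $(\{0\}\times\gamma)\cup\Pi$ is a particle born at time $s$ at $x$. Given $\Pi$, attach to the particles independent paths $\omega$ with laws $P^x$, and set
$$\mathbf X_t:=\sum_{(s,x,\omega):\ s\le t}\delta_{\omega(t-s)} .$$
By (P2), the triples $(s,x,\omega)$ with $s>0$ form a Poisson process.

*Growth.* Fix $T=k\theta$ with $k\in\mathbb N$. Let $N(r)$ be the number of particles with $s\le T$ and $\inf_{t\le T}|\omega(t)|\le r$. This is a count. Put
$$\nu:=\gamma+Tzg\,dx,\qquad u_r(x):=P^x\Big(\inf_{t\le\theta}|\omega(t)|\le r\Big).$$
Then $\nu$ is tempered, and $u_r$ satisfies the assumption of Lemma 2.1 with $a_n$ the terms of (3.2). Split $[0,T]$ into $k$ intervals of length $\theta$. The one-particle Markov property, Lemma 2.1 and (2.6) give
$$\mathbb EN(r)\le\sum_{j=0}^{k-1}\int u_r\,d(\nu p_{j\theta})\le Kw(r),$$
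with $K$ independent of $r$. By Lemma 2.2, almost surely $\sup_rN(r)/w(r)<\infty$, simultaneously for all $k$.

*Paths.* It follows that, for continuous $f$ with compact support, $t\mapsto\int f\,d\mathbf X_t$ is on $[0,T]$ a finite sum of cadlag functions. In the continuous Markov case, these functions are continuous. This gives the asserted regularity, with
$$\mathbf X_{t-}=\sum_{s<t}\delta_{\omega((t-s)-)}.$$
For $t\le T$, both $\mathbf X_t$ and $\mathbf X_{t-}$ give mass at most $N(r)$ to $B(r)$, so they are tempered. They are infinite because, by (2.3), infinitely many initial particles a.s. survive until time $T$.

Two initial particles a.s. never meet, by (3.1). For any other pair, (P3) and the independence of the initial and newborn particles allow us to consider independent paths $\omega,\omega'$ born at fixed times $s\le s'$, with $\omega'(0)$ integrated against $g\,dx$. Since $dx$ has no atoms, $\omega'(0)\ne\omega(s'-s)$ almost everywhere. The Markov property of $\omega$ at time $s'-s$ and (3.1) then exclude a meeting. Hence, a.s., $\mathbf X_t\in\Theta_\alpha$ for all $t$. Under (3.5), the same argument applies to $\mathbf X_{t-}$.

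*Markov property.* By (P2), the positions at time $t$ of the living particles born in $(0,t]$ form a Poisson process. By symmetry and (3.4), its intensity is
$$A\mapsto z\int_0^t\langle g\,p_{t-s}\mathbf 1_A\rangle\,ds=z\int_Ab_t\,dx .$$
So $\mathbf X_t$ has law $\mathbf P_t(\gamma,\cdot)$.

Now condition on all births and all motion up to time $t$. The living particles continue independently, with laws $P^y$, $y\in\mathbf X_t$. The later births and their paths, with birth times shifted by $-t$, form an independent copy of the marked process $\Pi$. This is the original construction with $\mathbf X_t$ in place of $\gamma$. Therefore the conditional law of $\mathbf X_{t+h}$ is $\mathbf P_h(\mathbf X_t,\cdot)$.

Finally, let $\mathbf P^\gamma$ be the law of $\mathbf X$ on the space of paths with the stated properties, equipped with the cylinder $\sigma$-algebra. It depends measurably on $\gamma$, since its finite-dimensional distributions are given by the kernels $\mathbf P_t$. The coordinate process under the laws $\mathbf P^\gamma$ is the required Markov process. $\square$

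**Remark 3.1.** Condition (3.5) follows at once from (3.1) for continuous or piecewise constant paths. It also follows when the pair $(\omega,\omega')$ is quasi-left-continuous, in particular for Feller semigroups. Indeed, suppose the left limits agree in $X$ at time $t$. The first times at which $\operatorname{dist}(\omega,\omega')<1/n$ increase to some $\sigma\le t$, and quasi-left-continuity gives $\omega(\sigma)=\omega'(\sigma)\in X$.

Conversely, if (3.5) fails for $x,y$, then the process started from any $\gamma\ni x,y$ has, with positive probability, a left limit with a multiple point. So (3.5) is necessary for the left limits to lie in $\Theta_\alpha$.

**Remark 3.2.** If the hypotheses hold for every $\alpha\ge1$, both theorems hold on $\Theta$, because the construction does not depend on $\alpha$.

**Remark 3.3.** Condition (2.1) was used only through (2.2). Any sequence $1\le\rho_n\uparrow\infty$ satisfying (2.2) will do. For example, on the hyperbolic space of dimension $d\ge2$, where (2.1) fails, both theorems hold with $\rho_n=1+\frac{\log n}{\alpha(d-1)}$.

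## 4. Examples

### 4.1. A motion with coinciding left limits

Define an injective cadlag curve in $X=\mathbb R^2$ by
$$\ell(s):=\begin{cases}(s-1,0),&0\le s<1,\\(2-s,0),&1\le s<2,\\(s,0),&s\ge2.\end{cases}$$
A particle at $\ell(s)$ moves to $\ell(s+t)$ in time $t$, and particles off the curve stay at rest. The curve is a null set, so $T_t$ is the identity and is symmetric. Different particles never meet, and displacements in time $t$ are at most $t+4$. Thus the hypotheses of [8, Theorem 3.1] hold. However, the particles starting at $(-1,0)$ and $(1,0)$ both tend to the origin as $t\uparrow1$. If $\gamma$ contains these points, then $\mathbf X_{1-}\notin\Gamma$.

### 4.2. Glauber and Kawasaki dynamics

Let $X=\mathbb R^d$, let $\xi\ge0$ be an even Schwartz function, and put $\lambda:=\langle\xi\rangle$.

The free Glauber dynamics corresponds to $p^0_t(x,\cdot):=e^{-\lambda t}\delta_x$. Here $g=\lambda$, and all our conditions are immediate.

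Let $Y$ be the compound Poisson process with Lévy measure $\xi\,dx$. For $\varepsilon>0$, the free Kawasaki dynamics with jump kernel $\varepsilon^d\xi(\varepsilon\,\cdot)$ corresponds to the motion $x+Y_t/\varepsilon$, whose semigroup we denote by $p_t^\varepsilon$. The total length of the jumps in a bounded time interval has all moments, which gives (3.2) for every $\alpha$. The difference of two particles is a compound Poisson process with absolutely continuous jumps, which gives (3.1) and (3.5).

Hence both dynamics are cadlag Markov processes on $\Theta$.

## 5. The long-jump limit of the Kawasaki dynamics

We keep the setting of Subsection 4.2. Let $\mu$ be a translation invariant probability measure on $\Theta$ with first correlation function $z>0$ and bounded second correlation function $k^{(2)}$. With $u^{(2)}:=k^{(2)}-z^2$, assume that
$$u^{(2)}(x/\varepsilon,y/\varepsilon)\to0\quad\text{in measure on compact sets, as }\varepsilon\to0.\tag{5.1}$$
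These assumptions are among those of [8, Theorem 5.1], whose proof expands in Ursell functions of all orders. We use only a law of large numbers, in the manner of the Poisson limit theorems of Dobrushin [1] and Stone [10].

**Theorem 5.1.** *Start both dynamics from $\mu$. As $\varepsilon\to0$, the finite-dimensional distributions of the Kawasaki dynamics converge weakly to those of the Glauber dynamics with parameter $z$. Here the processes are regarded as taking values in the space of multiple configurations.*

*Proof.* The law of $Y_t$ is $e^{-\lambda t}\delta_0+G_t\,dx$, where $G_t:=e^{-\lambda t}\sum_{k\ge1}t^k\xi^{*k}/k!$ is even and bounded. Under $\mu$, the law of
$$S_{t,\varepsilon}(y):=\sum_{x\in\gamma}\varepsilon^dG_t(\varepsilon(y-x))$$
does not depend on $y$. Its mean is $z(1-e^{-\lambda t})$. By (5.1) and dominated convergence, its variance satisfies
$$z\varepsilon^d\langle G_t^2\rangle+\iint G_t(x)G_t(x')\,u^{(2)}(x/\varepsilon,x'/\varepsilon)\,dx\,dx'\to0.\tag{5.2}$$

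Fix $0\le t_1<\dots<t_n$ and continuous $\varphi_1,\dots,\varphi_n\in\mathcal D$ supported in a compact set $\Lambda$. For $\varepsilon\ge0$, let $E^x_\varepsilon$ be the one-particle expectation, and put
$$h_\varepsilon(x):=E_\varepsilon^x\prod_i\big(1+\varphi_i(\omega(t_i))\big)-1,\qquad\psi_{i,\varepsilon}(x):=\varphi_i(x)\,E^x_\varepsilon\prod_{j>i}\big(1+\varphi_j(\omega(t_j-t_i))\big).$$
Telescoping the product and using the Markov property gives $h_\varepsilon=\sum_ip^\varepsilon_{t_i}\psi_{i,\varepsilon}$.

If $Y$ has jumped by time $t$, then a.s. $x+Y_t/\varepsilon\notin\Lambda$ for small $\varepsilon$. In the limit, the first jump therefore acts as a death at rate $\lambda$. Thus $h_\varepsilon\to h_0$ and $\psi_{i,\varepsilon}\to\psi_{i,0}$ pointwise. Also $|\psi_{i,\varepsilon}|\le\mathbf 1_\Lambda$, and $h_0=0$ off $\Lambda$. For $x\notin\Lambda$ and $\varepsilon>0$,
$$h_\varepsilon(x)=\sum_i\int\varepsilon^dG_{t_i}(\varepsilon(y-x))\,\psi_{i,\varepsilon}(y)\,dy .$$
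The right-hand side is non-positive and $O(\varepsilon^d)$, uniformly in $x\in\mathbb R^d$. Its sum over $x\in\gamma$ is $\sum_i\langle S_{t_i,\varepsilon}\psi_{i,\varepsilon}\rangle$, which by (5.2) converges in $L^1(\mu)$ to
$$A:=z\sum_i(1-e^{-\lambda t_i})\langle\psi_{i,0}\rangle .$$
Omitting the finitely many points of $\gamma\cap\Lambda$ does not change this limit. Since $\log(1+h_\varepsilon)=h_\varepsilon\,(1+O(\varepsilon^d))$ off $\Lambda$, we obtain
$$\prod_{x\in\gamma}(1+h_\varepsilon(x))\to e^A\prod_{x\in\gamma}(1+h_0(x))\quad\text{in $\mu$-probability}.\tag{5.3}$$

The left-hand side is the expectation of $\prod_i\prod_{y\in\mathbf X_{t_i}}(1+\varphi_i(y))$ for the Kawasaki dynamics started at $\gamma$. In the Glauber dynamics, the same telescoping shows that a particle born at $(s,x)$ contributes the mean factor
$$1+\sum_{i:\,t_i\ge s}e^{-\lambda(t_i-s)}\psi_{i,0}(x).$$
By (P1) with intensity $z\lambda\,ds\,dx$, all births together contribute $e^A$. So the right-hand side of (5.3) is the corresponding expectation for the Glauber dynamics.

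Both sides lie in $[0,1]$, so we may integrate (5.3) against $\mu$. This gives convergence of the joint Laplace functionals. For random measures, convergence of Laplace functionals on non-negative continuous functions with compact support implies convergence in distribution [4, Theorem 4.2]. Applying this on $\{1,\dots,n\}\times\mathbb R^d$ completes the proof. $\square$
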